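\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{example}{Example}
\theoremstyle{remark}
\newtheorem{claim}{Claim}

\newcommand{\Ham}{\operatorname{Ham}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Diff}{\operatorname{Diff}}
\newcommand{\Ro}{\operatorname{Ro}}
\newcommand{\Fix}{\operatorname{Fix}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\so}{\mathsf{s}}
\newcommand{\ta}{\mathsf{t}}

\begin{document}

\title{Isomorphisms of Hamiltonian groups of Poisson manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the group of Hamiltonian diffeomorphisms of a Poisson manifold, regarded as an abstract group, determines a neighborhood of the support of the Poisson tensor, and determines the tensor itself up to a nowhere vanishing Casimir factor. No assumption is made on the rank of the tensor or on its zeros. When the zero set is nowhere dense, every isomorphism of Hamiltonian groups is the conjugation by a unique diffeomorphism of the underlying manifolds.
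\end{abstract}
\maketitle

\section{Introduction}

A geometric structure can often be recovered from the abstract group of its symmetries (see the book \cite{Ba2}). This was proved by Whittaker \cite{Wt} for topological manifolds, by Filipkiewicz \cite{Fi} for smooth manifolds, and by Banyaga \cite{Ba1} for volume forms and symplectic forms, which are recovered up to a constant factor. Rybicki \cite{Ry1,Ry2}, Ben Ami and Rubin \cite{BR}, and Rubin \cite{Ru2} extended these results to wider classes of groups, including intransitive ones. For instance, the theorem of \cite{BR} on groups with the fragmentation property and without fixed points shows that the Hamiltonian group of a nowhere vanishing Poisson structure determines the manifold up to homeomorphism.

Many basic Poisson structures do have zeros: linear structures, Poisson--Lie groups, and all non-symplectic structures on surfaces. A zero is fixed by every Hamiltonian diffeomorphism, and, as far as we know, none of the existing reconstruction theorems says what happens there. In this paper we solve the reconstruction problem for all Poisson manifolds. The rank may vary arbitrarily, and the tensor may vanish to infinite order.

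Denote by $\Ham(M,\pi)$ the group of time-one maps of compactly supported time-dependent Hamiltonians on a Poisson manifold $(M,\pi)$. There are two evident ways to change $(M,\pi)$ without changing this group:
\begin{itemize}
\item one can replace $M$ by a neighborhood of $\supp\pi=\overline{\{\pi\neq0\}}$;
\item one can multiply $\pi$ by a nowhere vanishing Casimir function.
\end{itemize}
We show that there are no others. Let $\Phi:\Ham(M,\pi)\to\Ham(N,\rho)$ be a group isomorphism, not assumed to be continuous in any sense. Then (Theorem \ref{thm:main}) there are a diffeomorphism $w$ between neighborhoods of $\supp\pi$ and $\supp\rho$ and a nowhere vanishing Casimir function $f$ such that
\begin{equation}
\Phi(g)=w\circ g\circ w^{-1}\quad\textrm{for all }g,\qquad w_{*}\pi=f\rho.\label{eq:main}
\end{equation}
If the zero sets are nowhere dense, $w$ is a diffeomorphism from $M$ onto $N$. For example, the abstract group $\Ham(\mathfrak{g}^{*})$ determines a non-abelian Lie algebra $\mathfrak{g}$. (For the related problem of describing isomorphisms of Lie algebras of functions, see \cite{AG,Gr}.)

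The proof has three stages.
\begin{description}
\item[S1] We find a homeomorphism $w$ which implements $\Phi$ on dense open subsets of the supports.
\item[S2] We show that $\Phi$ takes the flow of a function to the flow of a closed $1$-form which is smooth on all of $N$.
\item[S3] We extend $w$ and $f$ smoothly to the whole support.
\end{description}
The first stage is a short deduction from Rubin's theorem on regular open sets, using fragmentation as in \cite{Ry1,BR}.

At the second stage one usually applies the Montgomery--Zippin theorem \cite{MZ} to obtain a smooth vector field. This is not enough for us, since near a flat zero of $\rho$ the field $\rho^{\sharp}dh$ can be smooth for a very singular function $h$. We work instead with bisections of the local symplectic groupoid. A Hamiltonian diffeomorphism does not determine a bisection, but two small bisections inducing the same diffeomorphism differ by an \emph{identity bisection}. Identity bisections are central and can be divided by two. This allows us to lift the one-parameter group at dyadic times, and then to differentiate the lift (Theorem \ref{thm:flows}).

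The outcome of the second stage is that for each $h\in C_{c}^{\infty}(M)$ the function $f\cdot(h\circ w^{-1})$ becomes smooth on $N$, locally, after a Casimir function is added to it. We have no control over these Casimir functions. However, they depend on at most $n-2$ variables, where $n=\dim N$. On $k$-jets they therefore contribute an error of rank $O(k^{n-2})$, whereas homogeneous polynomials of degree $k$ form a space of dimension comparable to $k^{n-1}$. The third stage exploits this gap twice: first to bound all derivatives of $w^{-1}$ and $f$, and then to verify the hypotheses of Whitney's extension theorem.

\section{Preliminaries on Hamiltonian groups and bisections}

\subsection{The Hamiltonian group.}

Manifolds are smooth, Hausdorff, second countable, of pure dimension and without boundary. For a Poisson manifold $(M,\pi)$ we write
\[
X_{h}=\pi^{\sharp}dh,\qquad M^{*}=\{p\in M:\pi(p)\neq0\},\qquad\supp\pi=\overline{M^{*}}.
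\]
A smooth function $a$ on an open set is a \emph{Casimir} if $X_{a}=0$. For $H\in C_{c}^{\infty}([0,1]\times M)$ let $\varphi_{H}^{\tau}$ be the isotopy generated by $X_{H_{\tau}}$, and put $\varphi_{H}=\varphi_{H}^{1}$. The maps $\varphi_{H}$ form the group $\Ham(M)=\Ham(M,\pi)$. Recall that
\begin{equation}
(\varphi_{H}^{\tau})^{-1}\circ\varphi_{H'}^{\tau}\quad\textrm{is generated by}\quad(H'_{\tau}-H_{\tau})\circ\varphi_{H}^{\tau}.\label{eq:quotient}
\end{equation}
The common fixed points of $\Ham(M)$ are exactly the zeros of $\pi$. For $A\subset M$, let $\Fix(A)\subset\Ham(M)$ be the subgroup fixing $A$ pointwise.

\begin{lem}\label{lem:frag}
If $A$ and $A'$ are disjoint closed subsets of $M$, then $\Fix(A)$ and $\Fix(A')$ generate $\Ham(M)$.
\end{lem}
\begin{proof}
Choose $\chi\in C^{\infty}(M)$ equal to $0$ near $A$ and to $1$ on an open set $O\supset A'$. After subdividing the time interval, it suffices to factor $\varphi_{H}$ when $H$ is small and supported in a given compact set. Then $\varphi_{\chi H}^{\tau}(A')\subset O$ for all $\tau$. We have $\varphi_{\chi H}\in\Fix(A)$. By (\ref{eq:quotient}), $\varphi_{\chi H}^{-1}\varphi_{H}$ is generated by $((1-\chi)H_{\tau})\circ\varphi_{\chi H}^{\tau}$, which vanishes near $A'$. Hence it lies in $\Fix(A')$.
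\end{proof}

\begin{lem}\label{lem:converse}
Let $U$ be an open neighborhood of $\supp\pi$ and $f$ a nowhere vanishing Casimir on $U$. Then restriction to $U$ is an isomorphism $\Ham(M,\pi)\cong\Ham(U,f\pi)$.
\end{lem}
\begin{proof}
Elements of $\Ham(M)$ are the identity outside $\supp\pi$, so they preserve $U$ and are determined by their restrictions. If $H$ is supported in $[0,1]\times K$, multiplying it by a function in $C_{c}^{\infty}(U)$ equal to $1$ near $K\cap\supp\pi$ does not change its vector field. Thus $\Ham(M,\pi)\cong\Ham(U,\pi)$. Finally, $(f\pi)^{\sharp}dH=\pi^{\sharp}d(fH)$.
\end{proof}

\subsection{The local symplectic groupoid.}

Every Poisson manifold $(N,\rho)$ has a local symplectic groupoid \cite{CDW}. We use the explicit model of Cabrera, M\u{a}rcu\c{t} and Salazar \cite{CMS1,CMS2}. Fix a connection $\nabla$ on $N$. Let $\Xi^{\tau}$ be the flow of the vector field on $T^{*}N$ whose value at $\xi$ is the horizontal lift of $\rho^{\sharp}\xi$. Then a neighborhood $\Sigma$ of the zero section in $T^{*}N$ is a local Lie groupoid over $N$, with the following properties.
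\begin{description}
\item[G1] The units form the zero section, the source $\so$ is the bundle projection, and the target is $\ta=\so\circ\Xi^{1}$. There is a multiplicative symplectic form $\omega$ on $\Sigma$; in particular, the zero section is Lagrangian.
\item[G2] A $1$-form $\alpha$ on $N$, viewed as a vertical vector field along the zero section, extends to a right-invariant vector field $\alpha^{R}$ tangent to the $\so$-fibers. It satisfies $\iota_{\alpha^{R}}\omega=-\ta^{*}\alpha$ and $\ta_{*}\alpha^{R}=\rho^{\sharp}\alpha$.
\item[G3] The velocity of the ray $\tau\mapsto\tau\xi$ at time $\tau$ is the right translate of $\Xi^{\tau}(\xi)$.
\end{description}

\subsection{Bisections.}\label{sub:bisections}

Fix a compact set $K\subset N$, and $C^{r}$-norms $\Vert\cdot\Vert_{r}$ on the $1$-forms supported in $K$. By a \emph{small bisection} we mean such a form $\beta$ with $\Vert\beta\Vert_{1}$ sufficiently small, viewed as a section of $\so:\Sigma\to N$. It induces a diffeomorphism $g_{\beta}=\ta\circ\beta$ of $N$ and a left translation $L_{\beta}(\xi)=\beta(\ta(\xi))\cdot\xi$, defined near the zero section. The product and the inverse are given by
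\[
\beta*\beta'=L_{\beta}\circ\beta',\qquad\beta^{-1}(x)=\beta(g_{\beta}^{-1}(x))^{-1}.
\]
Both operations are continuous in the $C^{\infty}$-topology, and $g_{\beta*\beta'}=g_{\beta}\circ g_{\beta'}$. We will only multiply a bounded number of bisections at a time, so the group axioms hold whenever we use them.

We call $\beta$ \emph{Lagrangian} if $\beta^{*}\omega=0$. Multiplicativity of $\omega$ gives
\[
L_{\beta}^{*}\omega=\omega+\ta^{*}\beta^{*}\omega.
\]
Hence $L_{\beta}$ is symplectic if $\beta$ is Lagrangian, and products and inverses of Lagrangian bisections are Lagrangian. The sections $\tau\beta$ agree to first order in $\tau$ with the images of the zero section under the flow of $\beta^{R}$. By G2 we therefore have, in local coordinates,
\begin{equation}
\beta^{*}\omega=-d\beta+O(\Vert\beta\Vert_{1}^{2}),\qquad g_{\beta}=\id+\rho^{\sharp}\beta+O(\Vert\beta\Vert_{0}^{2}).\label{eq:linear}
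\end{equation}

Let $H$ be a small Hamiltonian supported in $[0,1]\times K$. By G2, the flow of $(dH_{\tau})^{R}$ preserves $\omega$ and $\so$, and projects by $\ta$ to $\varphi_{H}^{\tau}$. At time one it carries the zero section to a small Lagrangian bisection $\beta_{H}$, and
\begin{equation}
g_{\beta_{H}}=\varphi_{H},\qquad\beta_{H}\to0\textrm{ in }C^{\infty}\textrm{ as }H\to0\textrm{ in }C^{\infty}.\label{eq:lift}
\end{equation}

\begin{lem}\label{lem:square}
For each $r\geq1$ there is a constant $C_{r}$ such that, whenever $\Vert\beta\Vert_{r+1}$ is small enough,
\[
\Vert\beta*\beta-2\beta\Vert_{r}\leq C_{r}\Vert\beta\Vert_{r+1}\Vert\beta\Vert_{r}.
\]
\end{lem}
\begin{proof}
In cotangent coordinates, $\ta(x,\eta)=x+a(x,\eta)\eta$ with a smooth matrix $a$. Write the product of $(\ta(x,\eta),\xi)$ and $(x,\eta)$ as $(x,\mu(x,\xi,\eta))$. The unit axioms say that $\mu(x,\xi,0)=\xi$ and $\mu(x,0,\eta)=\eta$. Hence $\mu=\xi+\eta+b(\xi,\eta)$, where $b$ is a bilinear map depending smoothly on $(x,\xi,\eta)$. Substitute $\eta=\beta(x)$ and $\xi=\beta(x+a\eta)$. Then
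\[
(\beta*\beta-2\beta)(x)=\Big(\int_{0}^{1}D\beta(x+\tau a\eta)\,d\tau\Big)a\eta+b(\xi,\eta).
\]
This is $\beta(x)$ multiplied by a matrix whose $C^{r}$-norm is $O(\Vert\beta\Vert_{r+1})$.
\end{proof}

\subsection{Identity bisections.}

\begin{defn}
A small Lagrangian bisection $\kappa$ is an \emph{identity bisection} if $g_{\kappa}=\id$.
\end{defn}

The term is that of Radko and Shlyakhtenko \cite{RS}, who proved that identity bisections are unique near a linear zero curve on a surface. In general they are not unique, but the small ones have a linear description.

\begin{lem}\label{lem:identity}
A small bisection $\kappa$ is an identity bisection if and only if
\[
\rho^{\sharp}\kappa=0,\qquad d\kappa=0.
\]
If $\kappa,\kappa'$ are identity bisections and $\beta$ is a small Lagrangian bisection, then
\[
\kappa*\beta=\beta*\kappa,\qquad\kappa*\kappa'=\kappa+\kappa'.
\]
\end{lem}
\begin{proof}
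Let $\xi$ be a small covector over $K$ and $c(\tau)=\so(\Xi^{\tau}\xi)$, so that $c(0)=\so(\xi)$ and $c(1)=\ta(\xi)$. We have $\dot{c}=\rho^{\sharp}(\Xi^{\tau}\xi)$, and $\Xi^{\tau}\xi$ is parallel along $c$. Thus $\nabla_{\dot{c}}\dot{c}=(\nabla_{\dot{c}}\rho)^{\sharp}(\Xi^{\tau}\xi)$, and in a chart $|\ddot{c}|\leq C|\xi||\dot{c}|$. For small $\xi$ this gives $|\dot{c}(\tau)-\dot{c}(0)|\leq\frac{1}{2}|\dot{c}(0)|$ on $[0,1]$. It follows that $\ta(\xi)=\so(\xi)$ if and only if $\rho^{\sharp}\xi=\dot{c}(0)=0$. Hence $g_{\kappa}=\id$ if and only if $\rho^{\sharp}\kappa=0$.

Suppose that $\rho^{\sharp}\kappa=0$. Then $\Xi^{\tau}$ fixes $\kappa(x)$, and by G3 the ray $\tau\kappa(x)$ is an integral curve of $\kappa^{R}$. By right invariance, the flow of $\kappa^{R}$ is $L_{\tau\kappa}$. By G2,
\[
\frac{d}{d\tau}(\tau\kappa)^{*}\omega=-(\tau\kappa)^{*}\ta^{*}d\kappa=-d\kappa.
\]
So $\kappa^{*}\omega=-d\kappa$, which proves the first assertion.

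Now let $\kappa$ be an identity bisection. By G2 and G3, the velocity of the isotopy $g_{\tau\beta}$ lies in the image of $\rho^{\sharp}$, on which $\kappa$ vanishes. Since $\kappa$ is closed, Cartan's formula gives $g_{\beta}^{*}\kappa=\kappa$. The map $L_{\beta}$ preserves $\omega$ and satisfies $\ta\circ L_{\beta}=g_{\beta}\circ\ta$, so by G2 it preserves $\kappa^{R}$. Thus it commutes with $L_{\tau\kappa}$, and $\kappa*\beta=\beta*\kappa$. In particular, the flows of $\kappa^{R}$ and $\kappa'^{R}$ commute. Their composition is then the flow of $(\kappa+\kappa')^{R}$, which gives $\kappa*\kappa'=\kappa+\kappa'$.
\end{proof}

\section{Regular open sets}

\subsection{Rubin's theorem.}

An open subset of a space $X$ is \emph{regular} if it is the interior of its closure. The regular open sets form a Boolean algebra $\Ro(X)$, in which the meet is the intersection and the complement of $U$ is $U^{\perp}=X\setminus\overline{U}$. A group of homeomorphisms of $X$ is \emph{locally moving} if for each non-empty open set it has a non-trivial element which is the identity outside that set. We need the following result of Rubin \cite{Ru1}; a proof can also be found in \cite{KK}.

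\begin{thm}\label{thm:Rubin}
Let $G_{1},G_{2}$ be locally moving groups of homeomorphisms of Hausdorff spaces $X_{1},X_{2}$, and let $\Phi:G_{1}\to G_{2}$ be an isomorphism. Then there is an isomorphism of Boolean algebras $\Psi:\Ro(X_{1})\to\Ro(X_{2})$ such that $\Psi(gU)=\Phi(g)\Psi(U)$ for all $g$ and $U$.
\end{thm}

\subsection{A homeomorphism between dense open sets.}\label{sub:homeo}

Fix an isomorphism $\Phi:\Ham(M,\pi)\to\Ham(N,\rho)$. The group $\Ham(M)$ acts faithfully on $M^{*}$, and this action is locally moving; the same holds for $N$. Let $\Psi:\Ro(M^{*})\to\Ro(N^{*})$ be given by Theorem \ref{thm:Rubin}. Each statement below has a counterpart for $\Phi^{-1}$, which we use without a separate proof.

An element $g$ fixes $U\in\Ro(M^{*})$ pointwise if and only if it preserves every regular open subset of $U$. Therefore $\Phi(\Fix(U))=\Fix(\Psi U)$.

\begin{lem}\label{lem:separation}
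If $U,U'\in\Ro(M^{*})$ have disjoint closures in $M$, then the closures of $\Psi U$ and $\Psi U'$ have no common point in $N^{*}$.
\end{lem}
\begin{proof}
By Lemma \ref{lem:frag}, $\Fix(\Psi U)$ and $\Fix(\Psi U')$ generate $\Ham(N)$. A common point of the closures is fixed by both subgroups, and so is a zero of $\rho$.
\end{proof}

\begin{prop}\label{prop:homeo}
There are invariant dense open sets $M_{0}\subset M^{*}$ and $N_{0}\subset N^{*}$, and a homeomorphism $w:M_{0}\to N_{0}$, such that $\Phi(g)\circ w=w\circ g$ for all $g\in\Ham(M)$.
\end{prop}
\begin{proof}
For $p\in M^{*}$ and $q\in N^{*}$, write $p\sim q$ if $\Psi U\cap V\neq\emptyset$ for all regular open $U\ni p$ and $V\ni q$. This relation is closed and $\Phi$-equivariant, and $\Psi^{-1}$ defines the same relation. If $p\sim q$, then $q\in\overline{\Psi U}$ for all $U\ni p$. By Lemma \ref{lem:separation}, each point of $M^{*}$ or $N^{*}$ is thus related to at most one point.

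Call $U\in\Ro(M^{*})$ \emph{good} if $U$ is relatively compact in $M^{*}$ and $\Psi U$ is relatively compact in $N^{*}$. Every non-empty open set $O\subset M^{*}$ contains a non-empty good set. Indeed, choose a ball $U'$ relatively compact in $O$, then a ball $V$ relatively compact in $\Psi U'$, and take $\Psi^{-1}V$.

Let $U$ be good and $q\in\overline{\Psi U}$. Suppose that no point of $\overline{U}$ is related to $q$. Then $\overline{U}$ is covered by finitely many regular open sets $U_{i}$ such that $\Psi U_{i}\cap V_{i}=\emptyset$ for some regular open $V_{i}\ni q$. Put $V=\bigcap V_{i}$. The set $\Psi^{-1}V$ misses every $U_{i}$, and hence misses $U$. So $V\cap\Psi U=\emptyset$, a contradiction. The same argument applies with $M$ and $N$ exchanged. Thus the restriction of $\sim$ to $\overline{U}\times\overline{\Psi U}$ is the graph of a bijection. Since the graph is compact, this bijection is a homeomorphism.

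It takes $U$ onto $\Psi U$. To see this, let $p\in U$ and $p\sim q$, and apply Lemma \ref{lem:separation} to $U^{\perp}$ and a small ball around $p$. We find that $q$ is not in the closure of $(\Psi U)^{\perp}$, which means that $q\in\Psi U$. The converse follows by symmetry.

Now let $M_{0}$ be the union of the good sets $U$, let $N_{0}$ be the union of the sets $\Psi U$, and define $w$ by $p\sim w(p)$.
\end{proof}

\section{One-parameter subgroups}

Throughout this section, $(N,\rho)$ is a Poisson manifold and $t\mapsto g_{t}$ is a homomorphism $\R\to\Ham(N)$. We assume that
\begin{equation}
t\mapsto g_{t}(q)\textrm{ is continuous for all }q\textrm{ in a dense subset of }N.\label{eq:continuous}
\end{equation}

\subsection{Small Hamiltonians.}

Each $g_{t}$ has a Hamiltonian, but a priori these are unrelated for different $t$. A category argument of the usual kind shows that they can be chosen small.

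\begin{lem}\label{lem:Baire}
There are a compact set $K\subset N$ and Hamiltonians $H^{(m)}$ supported in $[0,1]\times K$, defined for large $m$, such that $\varphi_{H^{(m)}}=g_{2^{-m}}$ and $H^{(m)}\to0$ in $C^{\infty}$.
\end{lem}
\begin{proof}
We use two facts: analytic subsets of $\R$ have the Baire property, and if $I\subset\R$ is non-meager and has the Baire property, then $I-I$ is a neighborhood of $0$ (see \cite[21.6 and 9.9]{Ke}).

For a compact set $K$, let $E_{K}$ be the separable Fr\'echet space of Hamiltonians supported in $[0,1]\times K$. By (\ref{eq:continuous}), the set $\{(t,H):\varphi_{H}=g_{t}\}$ is closed in $\R\times E_{K}$. Hence for every open $\mathcal{U}\subset E_{K}$ the set
\[
I(\mathcal{U})=\{t\in\R:g_{t}=\varphi_{H}\textrm{ for some }H\in\mathcal{U}\}
\]
is analytic. Countably many sets $I(E_{K})$ cover $\R$, so we may fix $K$ with $I(E_{K})$ non-meager.

Let $\mathcal{V}\subset E_{K}$ be an open neighborhood of $0$. The map $E_{K}\times E_{K}\to E_{K}$ given by (\ref{eq:quotient}) is continuous and vanishes on the diagonal. Therefore $E_{K}$ is covered by countably many open sets $\mathcal{U}$ for which $\mathcal{U}\times\mathcal{U}$ is mapped into $\mathcal{V}$. For one of them $I(\mathcal{U})$ is non-meager. Since $I(\mathcal{U})-I(\mathcal{U})\subset I(\mathcal{V})$, the set $I(\mathcal{V})$ contains $2^{-m}$ for all large $m$. It remains to let $\mathcal{V}$ run through a countable basis of neighborhoods of $0$.
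\end{proof}

\subsection{The generator.}

\begin{thm}\label{thm:flows}
Under the assumption (\ref{eq:continuous}), there is a smooth closed compactly supported $1$-form $\gamma$ on $N$ such that $g_{t}$ is the flow of $\rho^{\sharp}\gamma$.
\end{thm}
\begin{proof}
By Lemma \ref{lem:Baire} and (\ref{eq:lift}), there are Lagrangian bisections $\beta_{m}$, supported in a fixed compact set, which induce $g_{2^{-m}}$ and tend to $0$ in $C^{\infty}$.

\begin{claim}
The $\beta_{m}$ can be replaced, for large $m$, by bisections $c_{m}$ which have the same properties and satisfy $c_{m+1}*c_{m+1}=c_{m}$.
\end{claim}
\begin{proof}
The bisection $\delta_{m}=\beta_{m}*(\beta_{m+1}*\beta_{m+1})^{-1}$ is an identity bisection, and $\delta_{m}\to0$ in $C^{\infty}$. Starting from a large $m_{0}$, put
\[
\kappa_{m_{0}}=0,\qquad\kappa_{m+1}=\tfrac{1}{2}(\kappa_{m}+\delta_{m}).
\]
Then $\Vert\kappa_{m}\Vert_{1}\leq\sup_{i\geq m_{0}}\Vert\delta_{i}\Vert_{1}$, and $\kappa_{m}\to0$ in $C^{\infty}$. By Lemma \ref{lem:identity}, the $\kappa_{m}$ are identity bisections, and $c_{m}=\kappa_{m}*\beta_{m}$ satisfies
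\[
c_{m+1}*c_{m+1}=(2\kappa_{m+1})*\beta_{m+1}*\beta_{m+1}=\kappa_{m}*\delta_{m}*\beta_{m+1}*\beta_{m+1}=c_{m}.\qedhere
\]
\end{proof}

\begin{claim}
The forms $2^{m}c_{m}$ converge in $C^{\infty}$.
\end{claim}
\begin{proof}
Fix $r\geq1$. For large $m$ we have $C_{r+1}\Vert c_{m+1}\Vert_{r+2}\leq\frac{1}{2}$, so that Lemma \ref{lem:square} gives
\[
2\Vert c_{m+1}\Vert_{r+1}\leq\Vert c_{m}\Vert_{r+1}+\tfrac{1}{2}\Vert c_{m+1}\Vert_{r+1}.
\]
Hence $\Vert c_{m}\Vert_{r+1}=O((2/3)^{m})$. Applying the lemma once more, we obtain
\[
\Vert2^{m+1}c_{m+1}-2^{m}c_{m}\Vert_{r}\leq2^{m}C_{r}\Vert c_{m+1}\Vert_{r+1}^{2}=O((8/9)^{m}),
\]
which is summable.
\end{proof}

Let $\gamma$ be the limit. Since $c_{m}$ is Lagrangian, the first formula in (\ref{eq:linear}) gives $dc_{m}=O(4^{-m})$, and so $d\gamma=0$. Let $\psi^{t}$ be the flow of $\rho^{\sharp}\gamma$. By the second formula, the uniform distance between $g_{2^{-m}}$ and $\psi^{2^{-m}}$ is $o(2^{-m})$. The map $\psi^{t}$ is Lipschitz with constant $e^{C|t|}$. For a dyadic $t>0$, write $g_{t}$ and $\psi^{t}$ as compositions of $2^{m}t$ equal steps. Their distance is then at most $2^{m}te^{Ct}\,o(2^{-m})$, which tends to $0$. Thus $g_{t}=\psi^{t}$ for dyadic $t$, and by (\ref{eq:continuous}) for all $t$.
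\end{proof}

\section{Isomorphisms of Hamiltonian groups}

We return to the isomorphism $\Phi$ and the homeomorphism $w:M_{0}\to N_{0}$ of Proposition \ref{prop:homeo}, and put $v=w^{-1}$. We may assume that the groups are non-trivial, so that $M_{0}\neq\emptyset$.

\subsection{Smoothness on the dense open set.}

Let $h\in C_{c}^{\infty}(M)$, with flow $\varphi_{h}^{t}$. The one-parameter group $\Phi(\varphi_{h}^{t})$ equals $w\circ\varphi_{h}^{t}\circ v$ on $N_{0}$ and fixes $N\setminus N^{*}$ pointwise. So it satisfies (\ref{eq:continuous}). By Theorem \ref{thm:flows}, it is the flow of
\[
Y_{h}=\rho^{\sharp}\gamma_{h},
\]
where $\gamma_{h}$ is a closed compactly supported $1$-form on $N$.

\begin{lem}\label{lem:smooth}
The map $w:M_{0}\to N_{0}$ is a diffeomorphism, and $w_{*}\pi=f\rho$ for a nowhere vanishing Casimir $f$ on $N_{0}$.
\end{lem}
\begin{proof}
Since $h$ is constant along its own flow, $\varphi_{h^{2}/2}^{t}(p)=\varphi_{h}^{th(p)}(p)$. Applying $w$ and differentiating in $t$, we get
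\[
Y_{h^{2}/2}=(h\circ v)\,Y_{h}\quad\textrm{on }N_{0}.
\]
Let $p\in M_{0}$. If $X_{h}(p)\neq0$, the flow of $Y_{h}$ moves $w(p)$, so $Y_{h}(w(p))\neq0$, and $h\circ v$ is smooth near $w(p)$. Every function in $C_{c}^{\infty}(M)$ is a difference of two functions with $X_{h}(p)\neq0$. Thus $v$ is smooth, and by symmetry so is $w$. Consequently $w_{*}X_{h}=Y_{h}$ on $N_{0}$.

Put $\pi'=w_{*}\pi$. For every $u\in C_{c}^{\infty}(N_{0})$, the field $\pi'^{\sharp}du=Y_{u\circ w}$ preserves $\rho$. So does $u\,\pi'^{\sharp}du$, which corresponds to $u^{2}/2$. Hence $\pi'^{\sharp}du\wedge\rho^{\sharp}du=0$. Fix a point of $N_{0}$. For covectors with $\rho^{\sharp}\xi\neq0$ we can then write $\pi'^{\sharp}\xi=\lambda(\xi)\rho^{\sharp}\xi$, and polarization gives
\[
(\lambda(\xi)-\lambda(\eta))\,\rho^{\sharp}\xi\wedge\rho^{\sharp}\eta=0.
\]
Since $\rho$ has rank at least $2$, $\lambda$ is constant. Thus $\pi'=f\rho$, and $f$ is smooth and nowhere zero because neither tensor vanishes on $N_{0}$. The fields $\pi'^{\sharp}du=f\rho^{\sharp}du$ preserve both tensors and therefore annihilate $f$. So $f$ is a Casimir.
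\end{proof}

In particular, $M$ and $N$ have the same dimension $n\geq2$. The next lemma contains everything that we will use about the behavior of $v$ and $f$ near the boundary of $N_{0}$.

\begin{lem}\label{lem:boundary}
\begin{enumerate}
\item For every $h\in C_{c}^{\infty}(M)$ and every ball $B\subset N$, there is $h'\in C^{\infty}(B)$ such that $h'-f\cdot(h\circ v)$ is a Casimir on $B\cap N_{0}$.
\item If a subset of $N_{0}$ is relatively compact in $N$, its image under $v$ is relatively compact in $M$.
\end{enumerate}
The same statements hold with $M$ and $N$ exchanged and $(f,v)$ replaced by $(1/(f\circ w),w)$.
\end{lem}
\begin{proof}
On $N_{0}$ we have $\rho^{\sharp}\gamma_{h}=w_{*}X_{h}=\rho^{\sharp}d(f\cdot(h\circ v))$. Take for $h'$ a primitive of $\gamma_{h}$ on $B$.

For the second part, choose finitely many $u_{j}\in C_{c}^{\infty}(N)$ whose differentials span the cotangent space at each point $q$ of the given subset. As $\rho(q)\neq0$, some $X_{u_{j}}(q)$ is non-zero. Each field $v_{*}X_{u_{j}}$ is the restriction of a compactly supported field on $M$, and $v(q)$ lies in the union of these supports.
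\end{proof}

\subsection{Jets of Casimir functions.}

Let $J_{k}$ be the algebra of polynomials in $n$ variables modulo the monomials of degree greater than $k$, and let $S_{k}$ be the space of homogeneous polynomials of degree $k$. In a chart, the $k$-jet $j_{q}^{k}u$ of a function at any point $q$ is an element of $J_{k}$. We have
\[
d_{k}:=\dim J_{k}=\binom{k+n}{n},\qquad\dim S_{k}=\binom{k+n-1}{n-1},
\]
and we put $r_{k}=\binom{k+n-2}{n-2}$.

\begin{lem}\label{lem:few}
At a point of $N^{*}$, the $k$-jets of local Casimir functions form a space of dimension at most $r_{k}$.
\end{lem}
\begin{proof}
By Weinstein's splitting theorem \cite{We}, near such a point there are coordinates in which two of the coordinate vector fields are Hamiltonian. A Casimir depends only on the other $n-2$ coordinates.
\end{proof}

The following two algebraic lemmas show that errors of rank $r_{k}$ are harmless. We say that a sequence of operators on $J_{k}$ is \emph{bounded up to rank $r$} if it is the sum of a bounded sequence and a sequence of operators of rank at most $r$. When two such sequences are composed, the ranks add.

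\begin{lem}\label{lem:bounded-alg}
Let $e_{i}$ be a sequence of formal power series in $n$ variables. Suppose that for every $k$, multiplication by $e_{i}$ on $J_{k}$ is bounded up to rank $2r_{k}$. Then each coefficient of $e_{i}$ is bounded in $i$.
\end{lem}
\begin{proof}
Let $e_{i,s}$ be the homogeneous part of degree $s$. The block $S_{k}\to S_{k+s}$ of multiplication by $e_{i}$ on $J_{k+s}$ is multiplication by $e_{i,s}$. Suppose that $e_{i,s}$ is unbounded. Divide by its norm and pass to the limit along a subsequence. We obtain a non-zero polynomial whose multiplication map $S_{k}\to S_{k+s}$ has rank at most $2r_{k+s}$. But this map is injective, and $\dim S_{k}>2r_{k+s}$ for large $k$.
\end{proof}

Fix a closed embedding $M\subset\R^{L}$, and let $Q_{k}$ be the space of polynomials on $\R^{L}$ of degree at most $k+1$. An element $F_{1}=(f_{1},v_{1})\in J_{k}\times J_{k}^{L}$, that is, a $k$-jet of a map to $\R\times\R^{L}$, defines a linear map
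\[
T(F_{1}):Q_{k}\to J_{k},\qquad h\mapsto f_{1}\cdot h(v_{1}).
\]
We call $F_{1}$ \emph{non-degenerate} if $f_{1}(0)\neq0$ and the linear part of $v_{1}$ is injective.

\begin{lem}\label{lem:unique-alg}
For every $s$ there is $k\geq s$ with the following property. If $F_{1},F_{2}\in J_{k}\times J_{k}^{L}$, the jet $F_{1}$ is non-degenerate, and $T(F_{1})-T(F_{2})$ has rank at most $2r_{k}$, then $F_{1}$ and $F_{2}$ agree up to order $s$.
\end{lem}
\begin{proof}
Choose $l\geq s$ so large that $d_{l-s}>4r_{2l}$, and put $k=2l$. By looking at lowest order terms, one sees that an element of $J_{k}$ with non-zero image in $J_{l}$ generates an ideal of dimension at least $d_{k-l}$.

Write $F_{i}=(f_{i},v_{i})$ and $\Lambda=T(F_{1})-T(F_{2})$. Since $F_{1}$ is non-degenerate, $f_{1}$ is invertible, and every element of $J_{k}$ has the form $h(v_{1})$ with $\deg h\leq k$. Let $x$ be a coordinate on $\R^{L}$, and $e=x(v_{1})-x(v_{2})$. For $\deg h\leq k$ we have
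\[
\Lambda(xh)-x(v_{2})\Lambda(h)=e\,f_{1}\,h(v_{1}).
\]
Hence the ideal $eJ_{k}$ has dimension at most $4r_{k}<d_{l}$, and so $e=0$ in $J_{l}$. Thus $v_{1}$ and $v_{2}$ agree up to order $l$, and $\Lambda(h)=(f_{1}-f_{2})h(v_{1})$ in $J_{l}$. The ideal $(f_{1}-f_{2})J_{l}$ therefore has dimension at most $2r_{k}<d_{l-s}$. For the same reason as before, $f_{1}=f_{2}$ in $J_{s}$.
\end{proof}

\subsection{Bounds on the derivatives.}

Let $B\subset N$ be a coordinate ball whose closure lies in a larger coordinate ball $B'$. We regard $F=(f,v)$ as a map $N_{0}\to\R\times\R^{L}$.

\begin{prop}\label{prop:bounded}
Every partial derivative of $F$, including $F$ itself, is bounded on $B\cap N_{0}$. Moreover, there is $c>0$ such that $|f|\geq c$ and $|dv(\zeta)|\geq c|\zeta|$ for all tangent vectors $\zeta$ on this set.
\end{prop}
\begin{proof}
It is enough to prove each bound along a subsequence of an arbitrary sequence $q_{i}\in B\cap N_{0}$. By Lemma \ref{lem:boundary}(2), we may assume that $q_{i}\to q\in B'$ and $p_{i}=v(q_{i})\to p\in M$. Fix a chart around $p$, and consider the invertible operators
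\[
T_{i}:J_{k}\to J_{k},\qquad j_{p_{i}}^{k}h\mapsto j_{q_{i}}^{k}\big(f\cdot(h\circ v)\big).
\]
Choose finitely many functions $h\in C_{c}^{\infty}(M)$ which agree near $p$ with the monomials of degree at most $k$. Their jets at $p_{i}$ form a basis of $J_{k}$, converging to the basis of their jets at $p$. Let $h'\in C^{\infty}(B')$ be given by Lemma \ref{lem:boundary}(1). The operators defined on this basis by $j_{p_{i}}^{k}h\mapsto j_{q_{i}}^{k}h'$ are bounded. They differ from $T_{i}$ by operators with values in the jets of Casimirs at $q_{i}$. By Lemma \ref{lem:few}, the sequence $T_{i}$ is bounded up to rank $r_{k}$. By the symmetric form of Lemma \ref{lem:boundary}(1), so is $T_{i}^{-1}$.

For $u\in C^{\infty}(M)$, multiplication by $j_{q_{i}}^{k}(u\circ v)$ is the conjugate by $T_{i}$ of multiplication by $j_{p_{i}}^{k}u$. It is therefore bounded up to rank $2r_{k}$. By Lemma \ref{lem:bounded-alg}, each derivative of $v$ is bounded along $q_{i}$. By symmetry, each derivative of $w$ is bounded along $p_{i}$. This gives the lower bound for $dv$.

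It also shows that the operators $W_{i}:j_{q_{i}}^{k}u\mapsto j_{p_{i}}^{k}(u\circ w)$ are bounded. Multiplication by $j_{q_{i}}^{k}f$ equals $T_{i}W_{i}$, so Lemma \ref{lem:bounded-alg} bounds $f$ and its derivatives along $q_{i}$. By symmetry, $1/f$ is bounded as well.
\end{proof}

\subsection{Extension across the zero set.}

Bounded derivatives do not suffice for our purpose: $N_{0}$ may have infinitely many components, and we must compare the jets of $F$ on different ones. We do this with the \L ojasiewicz inequality \cite[Corollary 2.6.7]{BCR}. It states that if $a,b$ are continuous semialgebraic functions on a compact semialgebraic set, and $a$ vanishes wherever $b$ does, then $|a|^{\nu}\leq C|b|$ for some constant $C$ and positive integer $\nu$.

\begin{prop}\label{prop:extend}
The restriction of $F$ to $B\cap N_{0}$ extends to a smooth map on $B$.
\end{prop}
\begin{proof}
Fix $s$, and let $k$ be given by Lemma \ref{lem:unique-alg}. Choose $\chi\in C_{c}^{\infty}(M)$ equal to $1$ on $v(B\cap N_{0})$. For each $h$ in a basis of $Q_{k}$, apply Lemma \ref{lem:boundary}(1) to $\chi h$ and $B'$, and extend the assignment $h\mapsto h'$ linearly. We obtain linear maps
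\[
A(y):Q_{k}\to J_{k},\qquad h\mapsto j_{y}^{k}h',
\]
depending smoothly on $y\in B'$. For a linear map $A:Q_{k}\to J_{k}$ and a jet $F_{1}$, let $\Delta(A,F_{1})$ be the sum of the squares of the minors of size $r_{k}+1$ of $A-T(F_{1})$. This is a polynomial in $(A,F_{1})$. By Lemma \ref{lem:few},
\begin{equation}
\Delta(A(y),j_{y}^{k}F)=0\quad\textrm{for all }y\in B\cap N_{0}.\label{eq:Delta}
\end{equation}

Using Proposition \ref{prop:bounded}, choose $R$ which bounds $|A(y)|$ and $|j_{y}^{k}F|+1$ on $B\cap N_{0}$. Consider the compact semialgebraic set of triples $(A,F_{1},F_{2})$ whose three entries have norm at most $R$, and in which $F_{1}$ satisfies the lower bounds of that proposition. If $\Delta(A,F_{1})=\Delta(A,F_{2})=0$, then $T(F_{1})-T(F_{2})$ has rank at most $2r_{k}$, so $F_{1}$ and $F_{2}$ agree up to order $s$. The \L ojasiewicz inequality gives
\begin{equation}
|F_{1}-F_{2}|_{s}^{\nu}\leq C\big(\Delta(A,F_{1})+\Delta(A,F_{2})\big)\label{eq:Loj}
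\end{equation}
on this set, where $|\cdot|_{s}$ is the Euclidean norm of the terms of degree at most $s$.

For $q\in B\cap N_{0}$, let $P_{q}$ be the Taylor polynomial of $F$ at $q$ of degree $k+\nu(s+1)$. Its coefficients are bounded independently of $q$. Hence each derivative of the function
\[
y\mapsto\Delta(A(y),j_{y}^{k}P_{q})
\]
is bounded on $B$, uniformly in $q$. As functions of $y$, the jets $j_{y}^{k}P_{q}$ and $j_{y}^{k}F$ agree at $q$ up to order $\nu(s+1)$, and (\ref{eq:Delta}) holds on a neighborhood of $q$. So the Taylor expansion of this function at $q$ vanishes up to that order. Since $B$ is convex,
\[
\Delta(A(y),j_{y}^{k}P_{q})\leq C|y-q|^{\nu(s+1)}\quad\textrm{for all }y\in B.
\]
There is $\varepsilon>0$, independent of $q$, such that $|j_{y}^{k}P_{q}|\leq R$ when $|y-q|<\varepsilon$. For such $y\in B\cap N_{0}$, apply (\ref{eq:Loj}) to the triple $(A(y),j_{y}^{k}F,j_{y}^{k}P_{q})$. Together with (\ref{eq:Delta}), it gives
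\[
|j_{y}^{s}F-j_{y}^{s}P_{q}|\leq C|y-q|^{s+1}.
\]
For $|y-q|\geq\varepsilon$ this holds with a larger constant, because the left side is bounded. Discarding the terms of $P_{q}$ of degree greater than $s$, we conclude that
\begin{equation}
\Big|\partial^{a}F(y)-\sum_{|b|\leq s-|a|}\partial^{a+b}F(q)\frac{(y-q)^{b}}{b!}\Big|\leq C|y-q|^{s+1-|a|}\label{eq:Whitney}
\end{equation}
for all $y,q\in B\cap N_{0}$ and all multi-indices $a$ with $|a|\leq s$. Here $C$ depends on $s$, but not on $y$ or $q$.

Taking $s=|a|$, we see that each $\partial^{a}F$ is Lipschitz on $B\cap N_{0}$. It thus extends continuously to the closure, where (\ref{eq:Whitney}) remains valid. Whitney's extension theorem \cite{Wh} states that a family of functions on a compact subset of $\R^{n}$ which satisfies (\ref{eq:Whitney}) for every $s$ is the family of partial derivatives of a smooth function on $\R^{n}$. This function is the required extension.
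\end{proof}

\subsection{The reconstruction theorem.}

\begin{thm}\label{thm:main}
Let $(M,\pi)$ and $(N,\rho)$ be Poisson manifolds, and let $\Phi:\Ham(M,\pi)\to\Ham(N,\rho)$ be an isomorphism of abstract groups. Then there are open sets $U\supset\supp\pi$ and $V\supset\supp\rho$, a diffeomorphism $w:U\to V$ and a nowhere vanishing Casimir $f\in C^{\infty}(V)$ such that
\[
w_{*}\pi=f\rho,\qquad\Phi(g)|_{V}=w\circ g\circ w^{-1}\quad\textrm{for all }g\in\Ham(M,\pi).
\]
The restriction of $w$ to $\supp\pi$ is unique. Conversely, every diffeomorphism $w:U\to V$ with $w_{*}\pi=f\rho$ for such an $f$ induces an isomorphism of the Hamiltonian groups.
\end{thm}
\begin{proof}
If the groups are trivial, both tensors vanish, and we take $U$ and $V$ empty. Otherwise, Proposition \ref{prop:extend} and a partition of unity extend $(f,v)$ from $N_{0}$ to a smooth map $N\to\R\times\R^{L}$. Since $N_{0}$ is dense in $\supp\rho$, the extended map $v$ takes $\supp\rho$ into $\supp\pi\subset M$. Composing it with the retraction of a tubular neighborhood onto $M$, we get a smooth map, still denoted $v$, from a neighborhood of $\supp\rho$ to $M$. We extend $w$ in the same way.

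By continuity, $v$ and $w$ are mutually inverse on the supports, and so are their differentials. Thus $v$ is a local diffeomorphism near $\supp\rho$, and it maps this closed set homeomorphically onto the closed set $\supp\pi$. As in the proof of the tubular neighborhood theorem, it follows that $v$ is a diffeomorphism from a smaller neighborhood $V$ onto an open set $U$. We may assume that $f\neq0$ on $V$, by Proposition \ref{prop:bounded}. Now redefine $w$ as the inverse of $v:V\to U$.

The identities $w_{*}\pi=f\rho$, $\rho^{\sharp}df=0$ and $\Phi(g)=w\circ g\circ w^{-1}$ hold on $N_{0}$, and hence on $\supp\rho$. They also hold on $V\setminus\supp\rho=w(U\setminus\supp\pi)$, where the tensors vanish and the groups act trivially.

If $w'$ is a second solution, then $w^{-1}\circ w'$ restricts to a homeomorphism of $M^{*}$ commuting with $\Ham(M)$. It preserves the support of each element of this group. Every neighborhood of a point of $M^{*}$ contains such a non-empty support, so $w=w'$ on $M^{*}$, and hence on $\supp\pi$. The converse is Lemma \ref{lem:converse}.
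\end{proof}

\begin{cor}\label{cor:aut}
If the zero set of $\pi$ is nowhere dense, then
\[
\Aut(\Ham(M,\pi))\cong\{w\in\Diff(M):w_{*}\pi=f\pi\textrm{ for a nowhere vanishing Casimir }f\}.
\]
\end{cor}

\begin{cor}\label{cor:generic}
Let $M$ and $N$ be connected, and let $\pi$ and $\rho$ be non-degenerate on dense subsets. Then $\Ham(M,\pi)\cong\Ham(N,\rho)$ if and only if $(M,\pi)$ is Poisson diffeomorphic to $(N,c\rho)$ for some constant $c\neq0$.
\end{cor}
\begin{proof}
The supports are $M$ and $N$. The differential of a Casimir vanishes on a dense set, so every Casimir is constant.
\end{proof}

\begin{example}
Let $\mathfrak{g}$ and $\mathfrak{h}$ be non-abelian finite-dimensional real Lie algebras, and give their duals the linear Poisson structures. The zero sets are proper linear subspaces. An isomorphism $\Ham(\mathfrak{g}^{*})\cong\Ham(\mathfrak{h}^{*})$ therefore comes from a diffeomorphism $w:\mathfrak{g}^{*}\to\mathfrak{h}^{*}$, and $w(0)$ is a zero. The linear part of the structure on $\mathfrak{h}^{*}$ at any of its zeros is the bracket of $\mathfrak{h}$. So $dw_{0}$ identifies the two brackets up to the factor $f(w(0))\neq0$, and $\mathfrak{g}\cong\mathfrak{h}$.
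\end{example}

\begin{example}
Let $\pi$ be a Poisson structure on a closed connected oriented surface, vanishing linearly along a non-empty union of circles. These structures are classified by the topology of the oriented zero set, the modular periods of the circles, and a regularized volume \cite{Ra}. By Corollary \ref{cor:generic}, the abstract group $\Ham(M,\pi)$ determines the number of circles and the ratios of their periods, although it fixes the circles pointwise. Multiplying $\pi$ by $c$ divides each period by $|c|$. Hence, in Corollary \ref{cor:aut}, only $f=\pm1$ can occur: the automorphisms of $\Ham(M,\pi)$ are exactly the Poisson and anti-Poisson diffeomorphisms.
\end{example}

\begin{example}
Let $M=S^{1}\times S^{2}$ and $\pi_{a}=a(\theta)\sigma$, where $\sigma$ is the standard non-degenerate bivector on $S^{2}$. For $a=1$ and $a=2+\sin\theta$ the Hamiltonian groups coincide, while the areas of the leaves are constant only in the first case. Thus $f$ cannot be taken to be constant in Theorem \ref{thm:main}.

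Next, compare $a=2+\sin\theta$ with $a=\sin\theta$. In both cases the level sets of $|a|$ are finite. A Poisson isotopy preserves the areas of the leaves, so it preserves each sphere $\{\theta\}\times S^{2}$ together with $\sigma$. (Where $a=0$ this follows by continuity.) The identity components of the two groups of Poisson diffeomorphisms are therefore equal, although only one of the structures has zeros. So Theorem \ref{thm:main} becomes false if the Hamiltonian group is replaced by the identity component of the full automorphism group. The two Hamiltonian groups, by the same theorem, are not isomorphic.
\end{example}

\begin{thebibliography}{CMS2}

\bibitem[AG]{AG} C.~J. Atkin and J.~Grabowski, \emph{Homomorphisms of the Lie algebras associated with a symplectic manifold}, Compositio Math. \textbf{76} (1990), 315--349.

\bibitem[Ba1]{Ba1} A.~Banyaga, \emph{On isomorphic classical diffeomorphism groups. II}, J. Differential Geom. \textbf{28} (1988), 23--35.

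\bibitem[Ba2]{Ba2} A.~Banyaga, \emph{The structure of classical diffeomorphism groups}, Kluwer, Dordrecht, 1997.

\bibitem[BR]{BR} E.~Ben Ami and M.~Rubin, \emph{On the reconstruction problem for factorizable homeomorphism groups and foliated manifolds}, Topology Appl. \textbf{157} (2010), 1664--1679.

\bibitem[BCR]{BCR} J.~Bochnak, M.~Coste and M.-F. Roy, \emph{Real algebraic geometry}, Springer, Berlin, 1998.

\bibitem[CMS1]{CMS1} A.~Cabrera, I.~M\u{a}rcu\c{t} and M.~A. Salazar, \emph{On local integration of Lie brackets}, J. Reine Angew. Math. \textbf{760} (2020), 267--293.

\bibitem[CMS2]{CMS2} A.~Cabrera, I.~M\u{a}rcu\c{t} and M.~A. Salazar, \emph{Local formulas for multiplicative forms}, Transform. Groups \textbf{27} (2022); arXiv:1809.01546.

\bibitem[CDW]{CDW} A.~Coste, P.~Dazord and A.~Weinstein, \emph{Groupo\"{\i}des symplectiques}, Publ. D\'ep. Math. Univ. Claude-Bernard Lyon \textbf{2A} (1987), 1--62.

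\bibitem[Fi]{Fi} R.~P. Filipkiewicz, \emph{Isomorphisms between diffeomorphism groups}, Ergodic Theory Dynam. Systems \textbf{2} (1982), 159--171.

\bibitem[Gr]{Gr} J.~Grabowski, \emph{Isomorphisms of Poisson and Jacobi brackets}, Banach Center Publ. \textbf{51} (2000), 79--85.

\bibitem[Ke]{Ke} A.~S. Kechris, \emph{Classical descriptive set theory}, Springer, New York, 1995.

\bibitem[KK]{KK} S.-h. Kim and T.~Koberda, \emph{Structure and regularity of group actions on one-manifolds}, Springer, Cham, 2021; arXiv:2106.15532.

\bibitem[MZ]{MZ} D.~Montgomery and L.~Zippin, \emph{Topological transformation groups}, Interscience, New York, 1955.

\bibitem[Ra]{Ra} O.~Radko, \emph{A classification of topologically stable Poisson structures on a compact oriented surface}, J. Symplectic Geom. \textbf{1} (2002), 523--542.

\bibitem[RS]{RS} O.~Radko and D.~Shlyakhtenko, \emph{Picard groups of topologically stable Poisson structures}, Pacific J. Math. \textbf{224} (2006), 151--183.

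\bibitem[Ru1]{Ru1} M.~Rubin, \emph{Locally moving groups and reconstruction problems}, Ordered groups and infinite permutation groups, Kluwer, Dordrecht, 1996, 121--157.

\bibitem[Ru2]{Ru2} M.~Rubin, \emph{A reconstruction theorem for smooth foliated manifolds}, Geom. Dedicata \textbf{150} (2011).

\bibitem[Ry1]{Ry1} T.~Rybicki, \emph{Isomorphisms between groups of diffeomorphisms}, Proc. Amer. Math. Soc. \textbf{123} (1995), 303--310.

\bibitem[Ry2]{Ry2} T.~Rybicki, \emph{On admissible groups of diffeomorphisms}, Rend. Circ. Mat. Palermo (2) Suppl. \textbf{46} (1997), 139--146.

\bibitem[We]{We} A.~Weinstein, \emph{The local structure of Poisson manifolds}, J. Differential Geom. \textbf{18} (1983), 523--557.

\bibitem[Wh]{Wh} H.~Whitney, \emph{Analytic extensions of differentiable functions defined in closed sets}, Trans. Amer. Math. Soc. \textbf{36} (1934), 63--89.

\bibitem[Wt]{Wt} J.~V. Whittaker, \emph{On isomorphic groups and homeomorphic spaces}, Ann. of Math. \textbf{78} (1963), 74--91.

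\end{thebibliography}
\end{document}
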